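# Computing the cohomology of a hypersurface complement from one operator identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oaku and Takayama proved that the cohomology of the complement of an affine hypersurface, with constant or rank one coefficients, is computable. We give a short proof. A Bernstein–Sato equation holds on the whole de Rham complex up to homotopy. It can be found by solving linear equations, and it bounds the poles of both cohomology classes and primitives. Apart from the Grothendieck–Deligne comparison theorem, which the original proof also quotes, we use only elementary algebra.

## 1. Introduction

### The theorem

Let $K\subset\mathbb C$ be a computable field: its elements have finite descriptions, its operations are computable, and equality is decidable. Take nonzero $f_1,\dots,f_m\in K[x_1,\dots,x_n]$ and $a_1,\dots,a_m\in K$. Put
$$f=f_1\cdots f_m,\qquad U=\mathbb C^n\setminus\{f=0\}.$$
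Let $\mathcal V$ be the local system on $U$ spanned by the branches of $f_1^{a_1}\cdots f_m^{a_m}$.

**Theorem A.** *The groups $H^p(U,\mathcal V)$ are computable. In particular, so are the groups $H^p(U,\mathbb C)$.*

This is the main theorem of Oaku and Takayama [OT, Theorems 1.1 and 2.1], including their extension from $\mathbb Q$ to any computable field.

Besides field arithmetic, our algorithm needs to bound the integer roots of one nonzero polynomial over $\mathbb Q(a)=\mathbb Q(a_1,\dots,a_m)$. This field has a finite presentation by a transcendence basis and minimal polynomials. Using it, expand the coefficients in $\mathbb Q$-linearly independent elements, and bound the roots of one nonzero component in $\mathbb Q[s]$.

Thus there is no condition on fixed exponents. If the exponents are part of the input, they must come with such a presentation or with some other way to bound integer roots. The algorithm of [OT] needs the same operation (Procedure 1.4, step 3). Some such requirement is unavoidable: for $f=x$, one has $H^0(U,\mathcal V)\ne0$ exactly when $a\in\mathbb Z$.

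Let $\Omega$ be the space of polynomial differential forms over $K$, and set
$$\omega=\sum_j a_j\frac{df_j}{f_j},\qquad \nabla=d-\omega\wedge .$$
The comparison theorem ([G], [D, II.6.2]) says that, on a smooth complex variety, the algebraic de Rham cohomology of an integrable connection with regular singularities is the cohomology of its local system of horizontal sections. Our connection is regular, because each $df_j/f_j$ has logarithmic poles on any normal crossings compactification. Since $U$ is affine,
$$H^p(U,\mathcal V)\cong H^p(\Omega[1/f],\nabla)\otimes_K\mathbb C. \tag{1}$$

The complex on the right is infinite-dimensional. The problem is to know where to truncate it, and (1) says nothing about that.

### Previous work

**$D$-modules.** The proof in [OT] computes the annihilator of $\prod f_j^{s_j}$ and its Bernstein–Sato ideal, and specializes to obtain a presentation of a localized module. It then takes a Fourier transform, computes a second $b$-function, and builds a free resolution adapted to the $V$-filtration. This requires Gröbner bases for an order that is not a well-order. Finally it applies the restriction theorem of [OT2]. Later work gave another localization algorithm [OTW] and treated complements of arbitrary varieties [W]. Both still rest on the restriction algorithm.

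**Geometry.** For $f$ over $\mathbb Q$ and constant coefficients, one can quote effective semialgebraic triangulation [SS, BPR], which then carries the work. For general $\mathcal V$ one would also need zero tests for polynomials in the numbers $\exp(2\pi i a_j)$, which arithmetic in $K$ does not supply. Another route combines effective resolution of singularities, Deligne's logarithmic complex, and algorithms for coherent cohomology.

**Pole reduction.** Griffiths–Dwork reduction [Gr] handles smooth projective hypersurfaces. For singular ones and constant coefficients, Deligne and Dimca [DD] bound the poles needed to represent all classes; see also [S]. Such a bound does not decide which representatives are exact. Lairez [L], using a theorem of Dimca [Di], shows in top degree that boundedly many extra poles suffice for primitives, but an explicit value is only conjectured there. The truncation in the holonomic generalization [BCL] is likewise not effective.

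### What is new

We deduce Theorem A from one identity. Let $s$ be an indeterminate and put
$$\nabla_s=\nabla-s\,\frac{df}{f}\wedge .$$
For every integer $k$,
$$f^k\,\nabla_s\, f^{-k}=\nabla_{s+k}. \tag{2}$$
An *operator on forms* means a $2^n\times2^n$ matrix of differential operators in $x$, acting on forms written in the basis $dx_I$.

**Theorem B.** *There are a nonzero $b\in K[s]$, an operator $G$ of degree $-1$ with coefficients in $K[s,x,1/f]$, and an operator $R$ of degree $0$ with coefficients in $K[s,x]$, such that*
$$b(s)=\nabla_sG+G\nabla_s+fR. \tag{3}$$

For $a=0$, the formal adjoint of the top-degree part of (3) gives Bernstein's equation $b(s)f^{-s}=R^*f^{1-s}$. I have not found the identity in all degrees, or its use as a stopping criterion, in the literature.

The simplification comes from the fact that a solution of (3) can be checked. We therefore need only prove that one exists, and that proof need not be constructive. No annihilator, module presentation or free resolution is ever computed. Gröbner bases, the $V$-filtration, the Fourier transform, the second $b$-function and the restriction theorem all disappear. We make no claim about running time.

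Several ingredients are classical. Lemma 1 and the device of shifting $s$ are Bernstein's [B]. The lower bound in Lemma 1 is Joseph's argument; see [C, Chapters 9–10]. The homotopy is built by the usual induction of homological algebra, and the homogenization in §4 is standard (compare [S]).

Sections 2–4 prove Theorem A for finitely generated $K$. This already covers the two theorems as displayed in [OT], where the $f_j$ have rational coefficients. Section 5 treats arbitrary computable fields.

## 2. Proof of the identity

In this section the scalars are $K(s)$. Put
$$A=K(s)[x,1/f],\qquad D=K(s)[x]\langle\partial_1,\dots,\partial_n\rangle,\qquad E=A\langle\partial_1,\dots,\partial_n\rangle=\bigcup_k f^{-k}D .$$
Let $B_j\subset D$ be spanned by the $x^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le j$. The associated graded ring is a polynomial ring, so $D$ is Noetherian. All modules below are right modules. Throughout the paper, $e=\deg f+1$.

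Write $\nabla_s=\sum_i dx_i\wedge z_i$, where
$$z_i=\partial_i-w_i,\qquad w_i=\sum_j\frac{a_j+s}{f_j}\,\frac{\partial f_j}{\partial x_i}.$$
The $z_i$ commute, and $fw_i$ is a polynomial in $x$ of degree less than $\deg f$.

Consider the forms with operator coefficients,
$$C^p=\bigoplus_{|I|=p}dx_I\otimes E .$$
Matrices over $E$ act on $C=\bigoplus_p C^p$ from the left, and they are exactly its $E$-linear endomorphisms. In particular, $\nabla_s$ makes $C$ a complex.

By induction on order, each element of $E$ is uniquely a finite sum $\sum z^\beta g_\beta$ with $g_\beta\in A$. So, as a complex of vector spaces, $C$ is the Koszul complex of the variables of the polynomial ring $K(s)[z]$, tensored with $A$. It is therefore exact except in degree $n$, where its cohomology is
$$M=E\Big/\sum_i z_iE\;\cong\;A,\qquad g\cdot x_i=x_ig,\qquad g\cdot\partial_i=w_ig-\frac{\partial g}{\partial x_i}.$$

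**Lemma 1 (Bernstein).** *$M$ is finitely generated over $D$.*

*Proof.* The spaces $\Gamma_j=\{g/f^j: g\in K(s)[x],\ \deg g\le je\}$ exhaust $M$. They satisfy $\Gamma_jB_1\subset\Gamma_{j+1}$ and $\dim\Gamma_j\le(je+1)^n$.

Let $v$ be a nonzero element of any $D$-module. We claim that no nonzero $Q\in B_j$ kills $vB_j$. This is clear if $Q$ is a scalar. Otherwise some $[Q,x_i]$ or $[Q,\partial_i]$ is a nonzero element of $B_{j-1}$, since up to sign these are the formal partial derivatives of $Q$. If $Q$ killed $vB_j$, that commutator would kill $vB_{j-1}$. The claim follows by induction.

Thus $B_j$ embeds in $\operatorname{Hom}(vB_j,vB_{2j})$, and
$$\dim vB_{2j}\ge\sqrt{\dim B_j}\ge\varepsilon j^n,\qquad \varepsilon=1/\sqrt{(2n)!}.$$

Suppose that each of $v_1,\dots,v_\ell\in M$ lies outside the submodule generated by its predecessors. Choose $t$ with all $v_i\in\Gamma_t$. Applying the lower bound to each $v_i$ modulo that submodule gives
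$$\ell\varepsilon j^n\le\dim\sum_i v_iB_{2j}\le\big((t+2j)e+1\big)^n .$$
Letting $j\to\infty$ gives $\ell\le(2e)^n/\varepsilon$. A longest such sequence generates $M$. ∎

**Proof of Theorem B.**

*Step 1. There are finitely generated $D$-submodules $S^p\subset C^p$ such that*
$$u\in C^p,\quad\nabla_su\in S^{p+1}\quad\Longrightarrow\quad u\in S^p+\nabla_sC^{p-1}. \tag{4}$$

Start with $S^{n+1}=0$ and descend. The map
$$\nabla_s:\ \{u\in C^p:\nabla_su\in S^{p+1}\}\big/\nabla_sC^{p-1}\longrightarrow S^{p+1}$$
has kernel $H^p(C)$, which is $0$ or $M$. Its image is finitely generated because $D$ is Noetherian. By Lemma 1 its source is finitely generated. Lift finitely many generators to $C^p$, and let them generate $S^p$.

*Step 2. The homotopy.*

Choose an integer $q$ such that the coefficients of all elements of all $S^p$ lie in $f^{1-q}D$. Put
$$L^p=\bigoplus_{|I|=p}dx_I\otimes f^{-q-p}D .$$
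Since $z_if^{-k}\in f^{-k-1}D$, we have $\nabla_sL^p\subset L^{p+1}$. By descending induction on $p$, we construct $E$-linear maps $G:C^p\to C^{p-1}$ such that
$$T=1-\nabla_sG-G\nabla_s\quad\text{maps $L^p$ into $S^p$.}$$

There is nothing to do for $p>n$. Suppose that $G$ has been constructed in degrees above $p$. The elements $u=dx_I\otimes f^{-q-p}$ with $|I|=p$ form both a $D$-basis of $L^p$ and an $E$-basis of $C^p$. For each of them,
$$\nabla_s(u-G\nabla_su)=T\nabla_su\in S^{p+1}.$$
By (4) we can choose $Gu\in C^{p-1}$ with $u-G\nabla_su-\nabla_sGu\in S^p$. Extend $G$ by $E$-linearity. Then $TL^p\subset S^p$.

*Step 3. Shift $s$.*

Each $dx_I\otimes f^{-q}$ lies in $L^{|I|}$, so the matrix $Tf^{-q}$ has entries in $f^{1-q}D$. Hence $f^qTf^{-q}=fR$ for a matrix $R$ over $D$. With $G_1=f^qGf^{-q}$, formula (2) turns this into
$$1=\nabla_{s+q}G_1+G_1\nabla_{s+q}+fR .$$
Replace $s$ by $s-q$, and multiply by a common denominator $b(s)$ of the finitely many scalars that occur. ∎

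**Example.** Let $n=1$ and $f=x$. Let $\iota$ be contraction with $x\partial$, and put $\theta=d\iota+\iota d$. Then $\theta$ commutes with $\nabla_s$, and $\nabla_s\iota+\iota\nabla_s=\theta-s-a$. Taking $G=-\iota(\theta+s+a-1)$ gives
$$(s+a)(s+a-1)=\nabla_sG+G\nabla_s+\theta(\theta-1).$$
The last term is $x^2\partial^2$ on functions and $x^2\partial^2+2x\partial$ on $1$-forms, so it has the form $xR$. When $a$ is a negative integer, the roots $-a$ and $1-a$ are exactly the pole orders of the cohomology generators $x^a$ and $x^{a-1}dx$.

## 3. Reducing poles

Put $P_k=f^{-k}\Omega$. From a solution of (3), read off two integers $N,r\ge0$ such that:

- $b(k)\ne0$ for all integers $k>N$;
- the entries of $G$ are sums of terms $f^{-\nu}g(s,x)\partial^\beta$, with $g$ a polynomial and $\nu+|\beta|\le r$.

**Lemma 2.** *In the complex $(\Omega[1/f],\nabla)$, every closed form is cohomologous to one in $P_N$. For $j\ge N$, every exact form in $P_j$ has a primitive in $P_{j+r}$.*

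*Proof.* For $k>N$ put $h_k=b(k)^{-1}f^{-k}G(k)f^k$. This operator maps $P_j$ into $P_{j+r}$ for every $j$. Set $s=k$ in (3) and conjugate using (2):
$$1-\nabla h_k-h_k\nabla=b(k)^{-1}f^{1-k}R(k)f^k .$$
The right side maps $P_k$ into $P_{k-1}$. Hence
$$\xi-\nabla h_k\xi\ \in\ h_k\nabla\xi+P_{k-1}\qquad(\xi\in P_k). \tag{5}$$

If $\xi$ is closed, (5) gives a cohomologous form in $P_{k-1}$. Repeat until $P_N$ is reached.

If $\nabla\xi\in P_j$ and $k>j+r$, then $h_k\nabla\xi\in P_{j+r}\subset P_{k-1}$. So (5) gives a primitive of $\nabla\xi$ in $P_{k-1}$. Repeat until $P_{j+r}$ is reached. ∎

## 4. The algorithm

The spaces $P_k$ are still infinite-dimensional, because poles at infinity are not controlled. We control them by applying Lemma 2 to the homogenized data.

Give each $x_i$ and $dx_i$ weight $1$, and define the finite-dimensional spaces
$$V_k=\{\alpha/f^k:\ \alpha\in\Omega\text{ has weight}\le ke\}.$$
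Introduce a variable $x_0$, and put
$$F_0=x_0,\qquad F_j=x_0^{\deg f_j}f_j(x/x_0),\qquad F=F_0F_1\cdots F_m,\qquad a_0=-\sum_{j\ge1}a_j\deg f_j .$$
Then $F$ is homogeneous of degree $e$. Let $(\widetilde\Omega[1/F],\widetilde\nabla)$ be the complex attached to $(F_j,a_j)_{0\le j\le m}$, and put $\widetilde P_k=F^{-k}\widetilde\Omega$.

**Proposition 3.** *Let $N$ and $r$ come from a solution of (3) for the homogenized data. Then*
$$H^p(\Omega[1/f],\nabla)\;\cong\;\frac{V_N^p\cap\ker\nabla}{V_N^p\cap\nabla V_{N+r+1}^{p-1}}. \tag{6}$$

*Proof.* The substitution $x_i\mapsto x_i/x_0$ takes $\omega$ to $\sum_{j\ge0}a_j\,dF_j/F_j$. It therefore defines a chain map
$$\pi^*:\Omega[1/f]\to\widetilde\Omega[1/F].$$
In the other direction, let $\sigma$ take the component of weight zero and restrict it to $x_0=1$. This is a chain map, since $\widetilde\nabla$ preserves weight. We have
$$\sigma\pi^*=\mathrm{id},\qquad \sigma\widetilde P_k\subset V_k,\qquad \pi^*V_k\subset\widetilde P_{k+1}.$$
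The first two statements are immediate. For the third, note that $\pi^*f^{-k}=x_0^{ke}F^{-k}$ and
$$\pi^*(x^\mu dx_I)=x_0^{-|\mu|-|I|}\,x^\mu\bigwedge_{i\in I}\Big(dx_i-x_i\frac{dx_0}{x_0}\Big).$$
The factor $dx_0/x_0$ occurs at most once in each term. So $\pi^*V_k\subset x_0^{-1}\widetilde P_k\subset\widetilde P_{k+1}$.

If $\eta$ is closed, Lemma 2 makes $\pi^*\eta$ cohomologous to a form in $\widetilde P_N$. Applying $\sigma$ makes $\eta$ cohomologous to a form in $V_N$.

If $\eta\in V_N$ is exact, then $\pi^*\eta\in\widetilde P_{N+1}$ is exact. By Lemma 2 it has a primitive $\xi\in\widetilde P_{N+r+1}$. Then $\sigma\xi\in V_{N+r+1}$ is a primitive of $\eta$. ∎

**Proof of Theorem A for finitely generated $K$.** The algorithm has three steps.

1. For $t=1,2,\dots$, write (3) for the homogenized data with undetermined coefficients. Require $b$, $R$ and $F^tG$ to be polynomial, of total degree at most $t$ in $s,x,\partial$. This is a finite homogeneous linear system over $K$. Stop when it has a solution with $b\ne0$.
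2. Put $r=2t$, and let $N\ge0$ be an upper bound for the integer roots of $b$.
3. Compute a basis of the right side of (6) by Gaussian elimination.

Step 1 terminates by Theorem B. Step 2 is carried out as in §1. By Proposition 3 and (1), the output is a basis of $H^p(U,\mathcal V)$, given by explicit rational forms. ∎

## 5. Arbitrary computable fields

Only step 2 used more than arithmetic in $K$. The next proposition moves that step into $\mathbb Q(a)$. It is an elementary substitute for Kashiwara's rationality theorem [K], which we do not use.

**Proposition 4.** *In Theorem B one can take $b\in\mathbb Q(a)[s]$.*

*Proof.* For fixed $b\in K[s]$, equation (3) is a linear system over $K$ in the coefficients of $G$ and $R$. It is solvable over $K$ if it is solvable over $\mathbb C$. So we work over $\mathbb C$, where §2 applies unchanged.

Let $\mathcal R$ be the ring of operators on forms with coefficients in $\mathbb C[s,x]$. For integers $k,l$, let $J(k,l)$ be the ideal of those $c\in\mathbb C[s]$ for which
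$$T=c-\nabla_sG-G\nabla_s\in f^l\,\mathcal R\,f^{-k}$$
for some $G$ of degree $-1$ with coefficients in $\mathbb C[s,x,1/f]$. Theorem B says that $J(0,1)\ne0$. Clearly $J(k,l)\subset J(0,1)$ if $k\le0$ and $l\ge1$. We need three rules.

**(a)** $J(j,k)\,J(k,l)\subset J(j,l)$.

Compose the two operators. Since $T_1$ commutes with $\nabla_s$, the product $T_2T_1$ has the required form with $c=c_2c_1$ and $G=c_2G_1+G_2T_1$.

**(b)** If $c(s)\in J(0,1)$, then $c(s-k)\in J(k,k+1)$.

Replace $T$ by $f^kTf^{-k}$, use (2), and replace $s$ by $s-k$.

**(c)** If $\delta$ is a derivation of $\mathbb C$ that vanishes on $\mathbb Q(a)$, then $\delta J(k,l)\subset J(k+1,l-1)$.

Extend $\delta$ by $\delta x_i=\delta s=0$, and let it act on the coefficients of operators. Put $u=\sum_j(a_j+s)\,\delta f_j/f_j$. The map $X\mapsto X'=\delta X-uX+Xu$ is a derivation on operators. It kills $\nabla_s$, because $z_i'=-\delta w_i+\partial u/\partial x_i=0$. Hence
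$$T'=\delta c-\nabla_sG'-G'\nabla_s .$$
If $T=f^lRf^{-k}$ with $R\in\mathcal R$, then
$$T'=f^l\Big(\delta R+\big(l\tfrac{\delta f}{f}-u\big)R-R\big(k\tfrac{\delta f}{f}-u\big)\Big)f^{-k}.$$
This lies in $f^{l-1}\mathcal Rf^{-k-1}$, since $fu$ is a polynomial. This proves (c).

Now let $b$ generate $J(0,1)$, and put $\ell=\deg b$. By (a) and (b),
$$c(s)=\prod_{k=-\ell}^{\ell}b(s-k)\in J(-\ell,\ell+1).$$
By (c), $b$ divides $\delta^\mu c$ for all $\mu\le\ell$.

Let $\lambda$ be a root of $b$, and write $c=(s-\lambda)^\mu c_1$ with $c_1(\lambda)\ne0$. Then $1\le\mu\le\ell$, since $\mu$ is the sum of the multiplicities of $b$ at the distinct points $\lambda-k$. By the Leibniz rule,
$$0=(\delta^\mu c)(\lambda)=\mu!\,(-\delta\lambda)^\mu\,c_1(\lambda).$$
So $\delta\lambda=0$ for every $\delta$ as in (c). If $\lambda$ were transcendental over $\mathbb Q(a)$, some such $\delta$ would have $\delta\lambda=1$. Hence all roots of $b$ are algebraic over $\mathbb Q(a)$, and $b$ has a nonzero multiple in $\mathbb Q(a)[s]$. ∎

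**End of the proof of Theorem A.** Homogenization does not change $\mathbb Q(a)$. In step 1, enumerate the pairs $(b,t)$ with $0\ne b\in\mathbb Q(a)[s]$, and solve the linear system for $G$ and $R$. By Proposition 4 this terminates. Step 2 now takes place over $\mathbb Q(a)$, which is $\mathbb Q$ for constant coefficients. Step 3 is unchanged. ∎
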